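\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bE}{\mathbb{E}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The quasi-cylindrical vortex core problem]{Well-posedness and breakdown of the quasi-cylindrical vortex core problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quasi-cylindrical equations for the steady viscous core of a slender vortex in a uniform stream. For inflow profiles that are supercritical in the sense of Benjamin, we prove local existence and uniqueness, and global existence when the data are small. Under an explicit condition on the energy flux, which holds for a class of strongly swirling and uniformly supercritical profiles, we prove that the solution breaks down at a finite distance, although the outer flow has no pressure gradient. For an open set of nearly critical profiles, we prove that the flow reaches Benjamin's critical state and that the radial velocity blows up there like the inverse square root of the remaining distance.
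\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following problem in $\{0<x<X,\ y>0\}$:
\begin{equation}\label{QC}
\left\{
\begin{array}{l}
uu_x+vu_y+p_x=(yu_y)_y,\\[3pt]
ug_x+vg_y=yg_{yy},\\[3pt]
u_x+v_y=0,\qquad p=-\int_y^\infty (g/y')^2\,dy',\\[3pt]
(u,g)|_{x=0}=(u_0,g_0),\quad (v,g)|_{y=0}=(0,0),\quad \lim\limits_{y\to\infty}(u,g)=(1,\kappa).
\end{array}
\right.
\end{equation}
Here $u$ is the axial velocity, $g$ is the rescaled circulation, $p$ is the pressure, and $\kappa>0$ measures the swirl.

The system \eqref{QC} is the quasi-cylindrical approximation for the core of a slender vortex, such as the trailing vortex of a wing \cite{Bat,H72}. To derive it from the steady axisymmetric Navier--Stokes equations with viscosity $\nu$, one writes the axial, radial and azimuthal velocities as
$$u(x,y),\qquad \sqrt{\nu/y}\;v(x,y),\qquad \sqrt{2/y}\;g(x,y),\qquad\text{with } y=\frac{r^2}{4\nu},$$
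and keeps the leading terms as $\nu\to0$.

Hall \cite{H67,H72} found numerically that, for strong swirl, such equations cannot be integrated beyond a finite distance. He proposed this failure as a criterion for vortex breakdown, by analogy with boundary layer separation. He also identified it with the critical state of Benjamin \cite{Ben}, in which the core supports a standing long wave. This picture has been studied by integral methods and computation \cite{Mag,Bos,BC,GND}, and Trigub \cite{Tri} described the singularity by formal expansions. There are analytical results on inviscid swirling flow in a pipe \cite{WR} and on self-similar swirling flows \cite{KMT}. To our knowledge, however, neither the solvability of the inflow problem \eqref{QC} nor its breakdown has been proved.

Much more is known for the steady two-dimensional Prandtl equation. Oleinik's solutions are global when the pressure gradient is zero or favourable \cite{OS}, and separation under an imposed adverse pressure gradient was established in \cite{DM,SWZ}; see also \cite{DGIM}. In \eqref{QC} the outer pressure is constant. The pressure gradient in the core is a nonlocal function of the solution, and its sign is not known in advance.

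Our purpose is to show that \eqref{QC} is well posed under Benjamin's condition, and that the breakdown predicted by Hall does occur. For strong swirl, we propagate a sign condition by the maximum principle and then derive a Riccati inequality for a Lyapunov functional. This scheme was used for the unsteady Prandtl equation in \cite{EE,KVW}, and in the presence of a nonlocal Coriolis term in \cite{WW}. Our functional is a renormalized energy flux. We combine it with the classical balances of flow force and angular momentum, for which see \cite{Bat,Mor}.

We need some notation to state the results. A profile $(u_0,g_0)$ is \emph{admissible} if $u_0-1$ and $g_0'$ are smooth on $[0,\infty)$ and rapidly decreasing with all their derivatives, and
$$u_0>0,\qquad g_0(0)=0,\qquad g_0'\ge0,\qquad \kappa=g_0(\infty)>0 .$$
Set
\begin{equation}\label{sigma}
\sigma=\sup\Big\{\int_0^\infty\frac{(g^2)_y}{y^2}\eta^2dy\ :\ \eta(0)=0,\ \int_0^\infty u^2\eta_y^2\,dy=1\Big\}.
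\end{equation}
A profile is \emph{supercritical} if $\sigma<1$ and \emph{critical} if $\sigma=1$. In the critical case the maximizer solves Benjamin's standing wave equation $(u^2\eta_y)_y+y^{-2}(g^2)_y\eta=0$.

Introduce
\begin{equation}\label{vars}
P=\int_y^\infty\frac{(g^2)_y}{y'}dy'=-p-\frac{g^2}{y},\qquad h=\frac{1-u^2}{2}+P,\qquad m=\frac{g_y}{u},
\end{equation}
and write $z=(h,m)$. The function $h$ is the deficit of total head. Given the other equations in \eqref{QC} and $u>0$, the first one is equivalent to
\begin{equation}\label{head}
uh_x+vh_y=-u(yu_y)_y-2gg_{yy}=(yh_y)_y+yu_y^2+2g_y^2 .
\end{equation}
We use the von Mises variable $s=\int_0^yu\,dy'$, and identify functions of $s$ with radial functions of $\xi\in\mathbb R^2$ through $s=|\xi|^2/4$. Then $\dv(a\nabla f)=(saf_s)_s$ and $|\nabla f|^2=sf_s^2$. Put $Mf=s^{-1}\int_0^sf\,ds'$. In the variables $(x,\xi)$ the problem becomes
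\begin{equation}\label{VM}
h_x=\dv(a\nabla h)+a|\nabla u|^2+2um^2,\qquad m_x=\dv\big(b\nabla(um)\big),
\end{equation}
where $u=(1-2h+2P)^{1/2}$, $b=M(1/u)$, $a=bu$, and $P$ satisfies the implicit relation
\begin{equation}\label{con}
P=\cT(P,z):=\int_s^\infty\frac{2m\,Mm}{b}\,ds'.
\end{equation}
One returns to \eqref{QC} by $y=sb$, $g=sMm$ and $v=u\,\partial_xy(x,s)$.

Let $H^k=H^k(\mathbb R^2)$, with norm $\|\cdot\|_k$, and let $C_0$ be the space of continuous functions vanishing at infinity. A solution is \emph{regular} on $[0,X)$ if $u>0$ and, in the variables $(x,\xi)$,
$$z\in C([0,X);H^4)\cap C^1([0,X);H^2),\qquad P\in C^1([0,X);C_0).$$

\begin{theorem}\label{T1}
Let $(u_0,g_0)$ be admissible and supercritical. Then \eqref{QC} has a regular supercritical solution on a maximal interval $[0,X^*)$ with $X^*>0$. Any regular solution with the same data agrees with it on their common interval. If $X^*<\infty$, then
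\begin{equation}\label{alt}
\limsup_{x\to X^*}\Big(\|z\|_4+\|1/u\|_{L^\infty}+\frac1{1-\sigma}\Big)=\infty .
\end{equation}
Moreover, there is $\ve_0>0$ such that admissible data with $\|z_0\|_4+\kappa\le\ve_0$ are supercritical and have $X^*=\infty$.
\end{theorem}

For the breakdown result, define
\begin{equation}\label{GA}
\begin{split}
G&=\int_0^\infty\Big(uP-\frac12u(u-1)^2+(g^2)_y\log\frac y{\kappa^2}\Big)dy,\\
A&=\frac1\kappa\int_0^\infty u(\kappa-g)\,dy,\qquad L=\frac G{\kappa^2}-8-\log\Big(1+\frac{4A}{\kappa^2}\Big).
\end{split}
\end{equation}

\begin{theorem}\label{T2}
Let $(u_0,g_0)$ be admissible with $L(0)\ge20$. If \eqref{QC} has a regular solution on $[0,X)$, supercritical or not, then
$$X\le 100\,\kappa^2/L(0).$$
\end{theorem}

Near a critical profile we can also describe the singularity.

\begin{theorem}\label{T3}
Let $(u_c,g_c)$ be admissible and critical, let $\eta_c\geq0$ be its maximizer in \eqref{sigma}, and assume that
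\begin{equation}\label{S}
S:=\int_0^\infty\eta_c\Big((yu_c')''-\frac{2g_cg_c''}{yu_c}\Big)dy>0 .
\end{equation}
Then there is $\ve>0$ such that $X^*<\infty$ for all admissible supercritical data with $\|z_0-z_c\|_4+\|P_0-P_c\|_{C_0}<\ve$. As $x\to X^*$, the pair $(P,z)$ converges in $C_0\times H^4$ to a critical profile with positive axial velocity, and
\begin{equation}\label{rate}
(X^*-x)^{1/2}\,\frac vu\to\eta_*,\qquad (X^*-x)^{1/2}\,u_x(x,0)\to-c_*<0 .
\end{equation}
The first limit is locally uniform in $s$. The function $\eta_*$ is a multiple of the maximizer of the limiting profile, and is positive for $s>0$.
\end{theorem}

All three theorems apply within one family of data. Fix an admissible circulation $\hat g$ with $\hat g(\infty)=1$, for instance the Lamb--Oseen profile $1-e^{-y}$, and let $\hat P$ be given by \eqref{vars}. For a fixed $\theta\in[0,1]$ take
\begin{equation}\label{fam}
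g_0=\kappa\hat g,\qquad u_0=(1+2\theta\kappa^2\hat P)^{1/2}.
\end{equation}
The axial velocity is uniform when $\theta=0$, and the total head is uniform when $\theta=1$.

\begin{corollary}\label{C}
The following hold for the data \eqref{fam}.
\begin{enumerate}
\item[(i)] If $\kappa$ is small, then $X^*=\infty$.
\item[(ii)] Let $\frac12<\theta\le1$. Then $\sigma\le\frac1{2\theta}<1$ at $x=0$ for every $\kappa$, but $X^*\le C\kappa$ for all large $\kappa$, where $C=C(\theta,\hat g)$. If $\theta<1$, then for such $\kappa$ no regular solution extends beyond $x=C\kappa$.
\item[(iii)] Let $\theta=0$ and let $\hat g$ be concave. There is $\kappa_c>0$ such that the data are supercritical exactly when $\kappa<\kappa_c$. The conclusions of Theorem \ref{T3} hold for all $\kappa<\kappa_c$ close to $\kappa_c$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{T2} is not perturbative. It also excludes a global solution that passes smoothly into the range $\sigma>1$. It does not determine which term in \eqref{alt} is unbounded; we identify the singularity only in the setting of Theorem \ref{T3}. All the results concern \eqref{QC}, and we make no claim about the Navier--Stokes flow near the breakdown point.
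\end{remark}

Section 2 contains the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section 3, and Corollary \ref{C} in the Appendix.

\section{Well-posedness}

In this section all functions of $\xi$ are radial, and $\partial_x$ is taken at fixed $\xi$. Let $Y^0=C_b(\mathbb R^2)$ and $Y^j=\{f\in Y^0:\nabla f\in H^{j-1}\}$ for $j\ge1$. We recall some standard consequences of the Gagliardo--Nirenberg and Moser inequalities. Each $Y^j$ is an algebra. Real powers are bounded and Lipschitz on bounded subsets of $Y^j$ whose elements have a common positive lower bound. Moreover,
\begin{align}
\|f\zeta\|_j&\lesssim\|f\|_{Y^j}\|\zeta\|_k&&(j\le k,\ k\ge2),\label{prod}\\
\|[\partial^\alpha,f]\nabla\zeta\|_{L^2}&\lesssim\|f\|_{Y^k}\|\zeta\|_k&&(|\alpha|\le k,\ k\ge3).\label{comm}
\end{align}
Since $Mf(\xi)=\int_0^1f(\sqrt\tau\xi)d\tau$, the operator $M$ is bounded on $Y^j$, and has norm at most $2$ on $L^2$. Put $Z=C_0\times L^2$. Then $\cT$ is a smooth map into $C_0$ on the open set $\{\inf(1-2h+2P)>0\}$ of $C_0\times Z$.

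\begin{definition}
A state is a pair $(P,z)\in C_0\times H^2$ that lies in this open set and satisfies \eqref{con}. It is a positive state if, in addition, $z\in H^4$, $0\le m\not\equiv0$, and $h,m$ are rapidly decreasing, that is, $O(\langle\xi\rangle^{-n})$ for every $n$.
\end{definition}

\subsection{The pressure relation}

\begin{lemma}\label{reg}
Let $2\le k\le4$, and let $(P,z)$ be a state with $\|z\|_k+\|1/u\|_{L^\infty}\le R$. Put $w=\nabla P$. Then $u^{\pm1}$, $b^{\pm1}$ and $a$ are bounded by $C_R$ in $Y^k$, and
$$|w|\le C_R|m|,\qquad \|w\|_k\le C_R\|m\|_k^2 .$$
On the set of such states, $u^{\pm1},b^{\pm1},a\in Y^k$ and $w\in H^k$ are Lipschitz functions of $(P,z)\in C_0\times H^k$.
\end{lemma}

\begin{proof}
Since $1/b\le\|u\|_{L^\infty}$, the relation \eqref{con} gives
\begin{equation}\label{Psup}
\|P\|_{L^\infty}\lesssim\|u\|_{L^\infty}\|m\|_{L^2}^2 .
\end{equation}
Together with $u^2=1-2h+2P$, this bounds $u$ and $P$ in terms of $\|z\|_2$.

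Let $B=\xi\,Mm$. By the Cauchy--Schwarz inequality, $|B|\lesssim\|m\|_{L^2}$. Also $|\nabla B|\lesssim|m|+|Mm|\in L^2$, $\operatorname{curl}B=0$ and $\dv B=2m$. Hence $\|B\|_{Y^k}\lesssim\|m\|_k$. Differentiating \eqref{con} gives
$$w=-mB/b .$$
If $P\in Y^j$ with $j\le k$, then $u^{\pm1},b^{\pm1}\in Y^j$. So $w\in H^j$ by \eqref{prod}, which means $P\in Y^{j+1}$. Induction from $j=0$ gives the bounds. Each operation in the induction is Lipschitz on the sets considered, which gives the last assertion.
\end{proof}

We next relate the solvability of \eqref{con} to Benjamin's condition. The derivative $\cK=\partial_P\cT$ acts on $C_0$ by
\begin{equation}\label{K}
\cK f=\int_s^\infty W\eta_f\,ds',\qquad \eta_f=\int_0^s\frac f{u^3}\,ds',\qquad W=\frac{(g^2)_s}{y^2}=\frac{2m\,Mm}{sb^2}.
\end{equation}
In the variable $s$, the number $\sigma$ is the supremum of $\int W\eta^2ds$ subject to $\eta(0)=0$ and $\int u^3\eta_s^2ds=1$. We have $\eta^2\le s\int\eta_s^2ds$, and $sW\in L^1(ds)$ depends continuously on $(P,z)\in C_0\times Z$. Hence $\sigma$ is continuous in this topology.

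\begin{lemma}\label{spec}
The following hold at a positive state.
\begin{enumerate}
\item[(i)] $0<\sigma\le\sup P/u^2$.
\item[(ii)] $\cK$ is compact, preserves nonnegativity, and has spectral radius $\sigma$.
\item[(iii)] There is a unique maximizer $\eta\geq0$. The function $\phi=u^3\eta_s$ is nonnegative, satisfies $\phi(0)>0$, and spans $\ker(\sigma-\cK)$. The functional $\lambda(f)=\int_0^\infty f\eta_s\,ds$ satisfies $\lambda\circ\cK=\sigma\lambda$ and $\lambda(\phi)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sigma>0$ because $0\le W\not\equiv0$. The upper bound in (i) follows from
$$\int\frac{(g^2)_y}{y^2}\eta^2dy=-\int P_y\frac{\eta^2}{y}dy=\int P\Big(\frac{2\eta\eta_y}y-\frac{\eta^2}{y^2}\Big)dy\le\int P\eta_y^2\,dy .$$

Clearly $\cK$ preserves nonnegativity. It is compact by the Arzel\`a--Ascoli theorem, since $|(\cK f)_s|\lesssim m\|f\|_{L^\infty}$. Suppose that $\cK f=\mu f$ with $\mu\in\mathbb C\setminus\{0\}$ and $f\neq0$. Then $f$ is rapidly decreasing, and integration by parts gives
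$$\mu\int u^3|\partial_s\eta_f|^2ds=\int W|\eta_f|^2ds .$$
Thus $0<\mu\le\sigma$.

By dominated convergence, $\int W\eta^2ds$ is continuous under weak $L^2$ convergence of $\eta_s$. So the supremum is attained. Replacing $\eta$ by $\int_0^s|\eta_s|$, we may assume $\eta_s\ge0$. The Euler--Lagrange equation is $\sigma\phi=\int_s^\infty W\eta\,ds'$. It shows that $\phi\in C_0$ is nonincreasing, that $\phi(0)>0$, and that $\cK\phi=\sigma\phi$.

An element of $\ker(\sigma-\cK)$ with $f(0)=0$ satisfies $\sigma f=-\int_0^sW\eta_f\,ds'$, and so vanishes by Gronwall's inequality. Hence the kernel is one-dimensional, and the maximizer is unique up to sign. Finally,
$$\lambda(\cK f)=\int W\eta\,\eta_f\,ds=-\sigma\int\phi_s\eta_f\,ds=\sigma\lambda(f).\qedhere$$
\end{proof}

Consider a positive state with $\sigma<1$. Then $I-\cK$ is invertible. By the implicit function theorem, the solutions of \eqref{con} near this state form the graph
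\begin{equation}\label{graph}
P=\cP(z)
\end{equation}
of a smooth map from an open subset of $Z$ into $C_0$.

\subsection{A priori estimates}

Put $q=bm/u$. Since $\nabla u=(w-\nabla h)/u$, the system \eqref{VM} takes the triangular form $z_x=\cF:=\cA z+f$, where
\begin{equation}\label{tri}
\cA z=\begin{pmatrix}\dv(a\nabla h)\\ \dv(a\nabla m-q\nabla h)\end{pmatrix},\qquad
f=\begin{pmatrix}\frac bu|w-\nabla h|^2+2um^2\\ \dv(qw)\end{pmatrix}.
\end{equation}
Let $k\in\{3,4\}$. On the sets of states in Lemma \ref{reg}, the quantities
\begin{equation}\label{lip}
\cA\in\mathcal L(H^{k+1},H^{k-1}),\qquad f\in H^{k-1},\qquad \cF\in H^{k-2}
\end{equation}
are bounded and Lipschitz with respect to $(P,z)\in C_0\times H^k$. Set
$$\bE_k=C([0,X];H^k)\cap L^2(0,X;H^{k+1})\cap H^1(0,X;H^{k-1}).$$

Suppose that $a,q\in C([0,X];Y^k)$ are given, with $a\ge a_0>0$. By \eqref{comm},
$$(a\nabla\zeta,\nabla\zeta)_{H^k}\ge\frac{a_0}2\|\nabla\zeta\|_k^2-C\|\zeta\|_k^2 .$$
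We may therefore apply Lions' theorem on coercive parabolic problems \cite[Chapter 3]{LM} in the triple $H^{k+1}\subset H^k\subset H^{k-1}$, first to $h$ and then to $m$. It follows that the linear problem $z_x=\cA z+f$, $z(0)=z_0$, has a unique solution in $\bE_k$, and
\begin{equation}\label{lin}
\|z\|_{\bE_k}\le C\big(\|z_0\|_k+\|f\|_{L^2H^{k-1}}\big).
\end{equation}
The constant stays bounded as $X$ decreases. On a compact interval a regular solution lies in $\bE_3$. By existence for $k=4$ and uniqueness for $k=3$, it also lies in $\bE_4$.

In the next two lemmas we consider a regular solution on a bounded interval $[0,X)$ that starts from a positive state and satisfies
\begin{equation}\label{R}
\|z\|_4+\|1/u\|_{L^\infty}\le R .
\end{equation}

\begin{lemma}\label{decay}
We have $m\ge0$, and $\int m\,ds$ is constant. The functions $z$, $\nabla z$, $\nabla^2z$, $z_x$, $P$, $u-1$ and $\nabla u$ are rapidly decreasing, uniformly in $x$. So are $P_x$ and $u_x$, uniformly on compact subintervals.
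\end{lemma}

\begin{proof}
Write \eqref{VM} as
\begin{align*}
m_x&=a\Delta m+(\nabla a+b\nabla u)\cdot\nabla m+\dv(b\nabla u)\,m,\\
h_x&=a\Delta h+\Big(\nabla a+\frac bu(\nabla h-2w)\Big)\cdot\nabla h+\frac bu|w|^2+2um^2 .
\end{align*}
These are uniformly parabolic linear equations with bounded coefficients, and $m,h$ are bounded classical solutions. The maximum principle gives $0\le m\le C_ne^{C_nx}\langle\xi\rangle^{-n}$ for every $n$. Since $|w|\lesssim m$, it then gives a bound of the same form for $|h|$.

On unit balls we have $\|z\|_{C^2}\lesssim\|z\|_{L^2}^{1/4}\|z\|_{H^4}^{3/4}$. This gives the decay of $\nabla z$ and $\nabla^2z$, and hence of $z_x$. The decay of the other functions follows from \eqref{con}, its derivatives, and $u^2=1-2h+2P$. Finally, $\int m\,ds$ is constant because the equation for $m$ in \eqref{VM} is in divergence form.
\end{proof}

\begin{lemma}\label{energy}
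Suppose that $a\ge a_0>0$ and $|q|\le q_0$. Put $\Lambda=1+q_0^2/a_0^2$ and $E=\Lambda\|h\|_4^2+\|m\|_4^2$. Then
$$E'+\frac{a_0}2\|\nabla z\|_4^2\le C(R,a_0,q_0).$$
Consequently $z(x)$ has a limit $z_*$ in $H^4$ as $x\to X$. Every sequence $x_n\to X$ has a subsequence along which $(P,z)$ converges in $C_0\times H^4$ to a positive state.
\end{lemma}

\begin{proof}
Take the $H^4$ inner products of the two equations with $h$ and $m$. By \eqref{comm} and \eqref{lip},
\begin{align*}
\tfrac12(\|h\|_4^2)'+a_0\|\nabla h\|_4^2&\le C_R(1+\|\nabla h\|_4),\\
\tfrac12(\|m\|_4^2)'+a_0\|\nabla m\|_4^2&\le q_0\|\nabla h\|_4\|\nabla m\|_4+C_R(1+\|\nabla m\|_4).
\end{align*}
Young's inequality gives the estimate for $E$. Hence $z\in L^2(0,X;H^5)\cap H^1(0,X;H^3)$, and this space embeds in $C([0,X];H^4)$. Since $|P_s|\le C_Rm$, Lemma \ref{decay} shows that $\{P(x)\}$ is relatively compact in $C_0$ and that each limit is a positive state.
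\end{proof}

\subsection{Existence of a solution}

Let $(P_0,z_0)$ be a positive state with $\sigma<1$. Admissible supercritical data give such a state. Using \eqref{graph}, we regard $\cA$ and $f$ as functions of $z$ near $z_0$, and we freeze the coefficients as in \cite{CL}.

Let $k\in\{3,4\}$, and let $z^0\in\bE_k$ solve $z^0_x=\cA(z_0)z^0$ with $z^0(0)=z_0$. Then
$$\omega(X):=\|z^0-z_0\|_{L^\infty H^k}+\|z^0\|_{L^2H^{k+1}}+X^{1/2}\to0\qquad\text{as }X\to0 .$$
Let $\mathcal B_k$ be the set of $\bar z\in\bE_k$ with $\bar z(0)=z_0$ and $\|\bar z-z^0\|_{\bE_k}\le\rho$. Map $\bar z\in\mathcal B_k$ to the solution of
$$z_x-\cA(z_0)z=N(\bar z):=(\cA(\bar z)-\cA(z_0))\bar z+f(\bar z),\qquad z(0)=z_0 .$$
By \eqref{lip},
\begin{align*}
\|N(\bar z)\|_{L^2H^{k-1}}&\lesssim(\rho+\omega)^2+\omega,\\
\|N(\bar z_1)-N(\bar z_2)\|_{L^2H^{k-1}}&\lesssim(\rho+\omega)\|\bar z_1-\bar z_2\|_{\bE_k}.
\end{align*}
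Choose first $\rho$ and then $X$ small. By \eqref{lin}, the map is a contraction of $\mathcal B_k$.

For $k=4$ the fixed point satisfies $z_x=\cF\in C([0,X];H^2)$. Hence $P=\cP(z)$ belongs to $C^1([0,X];C_0)$, and the solution is regular. By Lemma \ref{decay} and the continuity of $\sigma$, it consists of positive supercritical states if $X$ is small.

\subsection{Uniqueness and continuation of the solution}

Take any regular solution starting from $(P_0,z_0)$. By continuity it satisfies \eqref{graph} for small $x$, and it lies in $\mathcal B_3$ if $X$ is small. So it is the fixed point found above. This argument applies at every supercritical section, which gives the maximal solution and the uniqueness in Theorem \ref{T1}.

Suppose that $X^*<\infty$ and that \eqref{alt} fails. By Lemma \ref{energy}, $z(x)\to z_*$ in $H^4$, and $P(x_n)\to P_*$ along some sequence $x_n\to X^*$. The limit $(P_*,z_*)$ is a positive state with $\sigma<1$. Let $\cP_*$ be the map \eqref{graph} at this state. For large $n$ we have $P(x_n)=\cP_*(z(x_n))$. By continuity and the local uniqueness in \eqref{graph}, this relation persists on $[x_n,X^*)$. Solving again from $(P_*,z_*)$ extends the regular supercritical solution beyond $X^*$. This contradiction proves \eqref{alt}.

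\subsection{Global existence for small data}

Write $\|\cdot\|=\|\cdot\|_4$ and $\ve=\|z_0\|+\kappa$. By \eqref{Psup} and Lemma \ref{spec}(i), a positive state with $\|z\|$ small has $u\ge\frac12$ and $\sigma\le\frac12$. Fix a small absolute constant $\delta$, let $\ve\ll\delta$, and assume that on $[0,x_1]$
\begin{equation}\label{boot}
\|z(x)\|^2+\int_0^x\|\nabla z\|^2dx'\le\delta^2 .
\end{equation}
Comparison with the zero state in Lemma \ref{reg} gives $\|a-1\|_{Y^4}\lesssim\delta$. Since $m\ge0$ and $\int m\,ds=\kappa$, Nash's inequality $\|m\|_{L^2}^2\lesssim\|m\|_{L^1}\|\nabla m\|_{L^2}$ gives
\begin{equation}\label{nash}
\|m\|^2\lesssim(\kappa+\|m\|)\|\nabla m\| .
\end{equation}
In particular $\|\nabla u\|\lesssim\|\nabla h\|+\|m\|^2\lesssim\|\nabla z\|$.

The equation $m_x-\Delta m=\dv((a-1)\nabla m+bm\nabla u)$ yields
$$(\|m\|^2)'+\|\nabla m\|^2\le C\|\nabla z\|^2\|m\|^2 .$$
Set $E_1=\|m\|^2\exp(-C\int_0^x\|\nabla z\|^2)$. By \eqref{boot}, $\frac12\|m\|^2\le E_1\le\|m\|^2$ and
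$$E_1'+\tfrac12\|\nabla m\|^2\le0 .$$
So $E_1\le\ve^2$, and \eqref{nash} gives $E_1'\le-cE_1^2/\ve^2$. Therefore $\|m\|^2\lesssim\ve^2/(1+x)$. Multiplying the last display by $(1+x)^{1/2}$ and integrating, we get $\int_0^{x_1}(1+x)^{1/2}\|\nabla m\|^2dx\lesssim\ve^2$. By the Cauchy--Schwarz inequality,
$$\int_0^{x_1}\|m\|\,\|\nabla m\|\,dx\lesssim\ve^2 .$$

Ladyzhenskaya's inequality gives $\|m^2\|\lesssim\|m\|_{L^4}^2+\|m\nabla m\|_3\lesssim\|m\|\,\|\nabla m\|$. The equation for $h$ and \eqref{boot} now yield
$$(\|h\|^2)'+\|\nabla h\|^2\lesssim\|\nabla m\|^2+\|m\|\,\|\nabla m\| .$$
Thus the left side of \eqref{boot} is at most $C\ve^2\le\delta^2/2$. By continuity \eqref{boot} holds on $[0,X^*)$, and \eqref{alt} gives $X^*=\infty$. This completes the proof of Theorem \ref{T1}. \qed

\section{Breakdown of the solution}

\subsection{Strong swirl}

Consider a regular solution with admissible data. We make no assumption on $\sigma$. The transformation
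\begin{equation}\label{scale}
(u,v,g,p)(x,y)\mapsto(u,v,\kappa^{-1}g,p)(\kappa^2x,\kappa^2y)
\end{equation}
preserves the equations and $L$, and divides $G$, $A$ and $X$ by $\kappa^2$. So we may assume $\kappa=1$. By Lemma \ref{decay}, $0\le g\le1$ and $(g^2)_y\,dy$ is a probability measure. Put
$$D=\int_0^\infty(yu_y^2+2g_y^2)\,dy,\quad K=\frac12\int_0^\infty u(u-1)^2dy,\quad \ell=\int_0^\infty(g^2)_y\log y\,dy .$$

\begin{lemma}\label{ident}
We have $A'=1$ and $G'=D$.
\end{lemma}

\begin{proof}
By Lemma \ref{decay}, $v=-u\int_0^su^{-2}\partial_xu(x,s')\,ds'$ is bounded and is $O(y)$ at the axis, locally uniformly in $x$. Together with the decay in that lemma, this justifies the integrations below.

At fixed $s$ we have $g_x=y(um)_s$, and $y_s=1/u$. Hence
$$A'=-\int_0^\infty y(um)_s\,ds=\int_0^\infty m\,ds=1 .$$
Integrating the first equation of \eqref{VM} gives
\begin{equation}\label{Nprime}
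\frac d{dx}\int_0^\infty h\,ds=\int_0^\infty(yuu_s^2+2um^2)\,ds=D .
\end{equation}

Next we work in the variables $(x,y)$. We have $\ell=\int_0^\infty(\mathbf 1_{y>1}-g^2)y^{-1}dy$. By Fubini's theorem,
$$\ell'=-\int_0^\infty\frac{(g^2)_x}{y}dy=\int_0^\infty p_x\,dy .$$
The momentum equation can be written as $(u(u-1))_x+(v(u-1))_y+p_x=(yu_y)_y$. So the flow force $F=\int_0^\infty u(u-1)\,dy+\ell$ is constant. Since $h+u-1=P-\frac12(u-1)^2$, we have $G=F+\int_0^\infty h\,ds$. Now \eqref{Nprime} gives $G'=D$.
\end{proof}

The main step is to bound $G$ from above by its own derivative.

\begin{lemma}\label{key}
At every section, $G\le8+7\sqrt D+\log(1+4A)$.
\end{lemma}

\begin{proof}
Fubini's theorem gives $\int P\,dy=1$. Hardy's inequality gives
$$\|P\|_{L^2(dy)}\le2\|(g^2)_y\|_{L^2(dy)}\le4\|g_y\|_{L^2(dy)}\le2\sqrt{2D}.$$
The function $uP-\frac14u(u-1)^2$ can be positive only where $u\le1+2\sqrt P$. Since $\int P^{3/2}dy\le(\int P\,dy)^{1/2}\|P\|_{L^2(dy)}$, it follows that
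\begin{equation}\label{k1}
\int_0^\infty uP\,dy-\frac K2\le\int_0^\infty(P+2P^{3/2})\,dy\le1+6\sqrt D .
\end{equation}

To estimate $\ell$ we must control the region where the flow is slow. Let $y_*$ be the largest $y$ with $u(y)\le\frac12$, and let $y_*=0$ if there is none. If $y_*>0$, then $u(y_*)=\frac12$ and $u\ge\frac12$ on $[y_*,\infty)$. Therefore
$$\frac14\le2\int_{y_*}^\infty|u-1||u_y|\,dy\le2(4K)^{1/2}(D/y_*)^{1/2}.$$
So $y_*\le256KD$ in all cases. Also $y\le y_*+2s$ everywhere, and
$$\int_0^\infty s\,(g^2)_s\,ds\le2\int_0^\infty sm\,ds=2A .$$
By Jensen's inequality, $\ell\le\log\int y\,(g^2)_y\,dy\le\log(256KD+4A)$. Now
$$256KD+4A\le512\,(1+K/2)(1+D)(1+4A),$$
and we have $\log512<7$ and $\log(1+D)\le\sqrt D$. Hence
\begin{equation}\label{k2}
\ell\le7+\frac K2+\sqrt D+\log(1+4A).
\end{equation}
Since $G=\int uP\,dy-K+\ell$, the lemma follows by adding \eqref{k1} and \eqref{k2}.
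\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
Lemma \ref{key} says that $L\le7\sqrt D$. By Lemma \ref{ident}, whenever $L\ge20$,
\begin{equation}\label{ric}
L'=D-\frac4{1+4A}\ge\frac{L^2}{49}-4\ge\frac{L^2}{100}.
\end{equation}
So $L\ge20$ on $[0,X)$, and $0<1/L(x)\le1/L(0)-x/100$ there. Thus $X\le100/L(0)$. Undoing the scaling \eqref{scale} gives the theorem. \qed

\subsection{The singularity at the critical state}

We again take $\partial_x$ at fixed $s$. Let $\phi$ and $\lambda$ be given by Lemma \ref{spec} at the critical state $(P_c,z_c)$, and let $\cF_c$ be the value of $\cF$ there.

At this state $I-\cK$ is Fredholm of index zero, with kernel $\mathbb R\phi$ and range $\ker\lambda$. Also $C_0=\mathbb R\phi\oplus\ker\lambda$. We use the Lyapunov--Schmidt reduction, as in the study of turning points in \cite{CR}. It gives smooth maps $\Pi(t,z)\in C_0$ and $\Phi(t,z)\in\mathbb R$, defined near $(0,z_c)\in\mathbb R\times Z$, such that $\Pi(0,z_c)=P_c$, $\lambda(\Pi-P_c)=t$ and
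\begin{equation}\label{LS}
\cT(\Pi(t,z),z)-\Pi(t,z)=\Phi(t,z)\,\phi .
\end{equation}
The solutions of \eqref{con} near $(P_c,z_c)$ are exactly the pairs $(\Pi(t,z),z)$ with $\Phi(t,z)=0$.

\begin{lemma}\label{fold}
At $(0,z_c)$ we have
$$\Phi=\Phi_t=0,\qquad \Phi_{tt}<0,\qquad \Phi_z\cF_c=-S .$$
At a nearby positive state with $\sigma<1$ we have $\Phi_t<0$. At a nearby positive state with $\sigma=1$ we have $\Phi_t=0$, and $\Pi_t$ is a positive multiple of the eigenfunction in Lemma \ref{spec}(iii).
\end{lemma}

\begin{proof}
Differentiating \eqref{LS} gives
\begin{equation}\label{LSt}
(\cK-I)\Pi_t=\Phi_t\,\phi .
\end{equation}
At $(0,z_c)$ we apply $\lambda$ and find $\Phi_t=0$, hence $\Pi_t=\phi$. In particular $\Pi_t|_{s=0}>0$ nearby.

If $\sigma<1$, then $\Pi_t=-\Phi_t\sum_{n\ge0}\cK^n\phi$. Every term of the sum is nonnegative, so $\Phi_t<0$. If $\sigma=1$, let $\tilde\lambda$ be the functional of Lemma \ref{spec} at that state. Then $\tilde\lambda(\phi)>0$, and applying $\tilde\lambda$ to \eqref{LSt} gives $\Phi_t=0$. So $\Pi_t\in\ker(I-\cK)$.

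The remaining computations take place at $(0,z_c)$, and we omit the subscript $c$. By \eqref{LS},
$$\Phi_{tt}=\lambda(\partial_P^2\cT[\phi,\phi]),\qquad \Phi_z=\lambda\circ\partial_z\cT .$$
Recall that $\cT=\int_s^\infty(g^2)_s\,y^{-1}ds'$ with $y=\int_0^su^{-1}ds'$. The first and second variations of $y$ with respect to $P$ in the direction $\phi$ are $-\eta$ and $3\int_0^s\phi^2u^{-5}$. The Cauchy--Schwarz inequality gives $\eta^2\le y\int_0^s\phi^2u^{-5}$. Therefore
$$\Phi_{tt}=\int_0^\infty\eta\,(g^2)_s\Big(\frac{2\eta^2}{y^3}-\frac3{y^2}\int_0^s\frac{\phi^2}{u^5}\Big)ds\le-\int_0^\infty(g^2)_s\frac{\eta^3}{y^3}\,ds<0 .$$

Write $\cF_c=(\dot h,\dot m)$ and $\chi=2gg_{yy}/u$. By \eqref{head}, $\dot h=-(yu_y)_y-\chi$. The variation of $g$ due to $\dot m$ is $yg_{yy}/u$, so that of $g^2$ is $y\chi$. Since $\partial_h\cT=-\cK$ and $\lambda\circ\cK=\lambda$, we obtain
\begin{align*}
\Phi_z\cF_c&=\int_0^\infty\big((yu_y)_y+\chi\big)\eta_y\,dy+\int_0^\infty\eta\,\frac{(y\chi)_y}y\,dy\\
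&=-\int_0^\infty\eta\Big((yu_y)_{yy}-\frac\chi y\Big)dy=-S.\qedhere
\end{align*}
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}.}
By Lemma \ref{fold}, the equation $\Phi_t=0$ defines a smooth function $t=t_0(z)$ near $z_c$. Taylor's formula gives
$$\Phi(t,z)=d(z)-e(t,z)\,(t-t_0(z))^2,$$
where $d$ and $e$ are smooth, $e>0$, and $d(z_c)=t_0(z_c)=0$. A nearby positive supercritical state has $\Phi=0$ and $\Phi_t<0$. Hence
\begin{equation}\label{branch}
d(z)>0,\qquad t-t_0(z)=\sqrt{d/e},\qquad \|P-P_c\|_{C_0}\lesssim\|z-z_c\|_Z^{1/2}.
\end{equation}

We first obtain bounds that are uniform in $\ve$. Fix a small neighbourhood $\mathcal N$ of $(P_c,z_c)$ in $C_0\times H^2$ on which the reduction is valid, $1/u$ is bounded, $a\ge a_0>0$ and $|q|\le q_0$. This fixes the constant $\Lambda$ in Lemma \ref{energy}. Then fix
$$R=\sup_{\mathcal N}\|1/u\|_{L^\infty}+\Lambda^{1/2}(\|z_c\|_4+1)+2 .$$
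Let $\ve\le1$. As long as the solution stays in $\mathcal N$ and satisfies \eqref{R}, Lemma \ref{energy}, \eqref{lip} and \eqref{branch} give
\begin{gather*}
\|z\|_4^2\le\Lambda(\|z_c\|_4+1)^2+Cx,\\
\|z-z_c\|_2\le\ve+Cx,\qquad\|P-P_c\|_{C_0}\le C(\ve+x)^{1/2}.
\end{gather*}
By continuity there is $x_1>0$, independent of small $\ve$, such that these bounds and \eqref{R} hold for $x<\min(x_1,X^*)$.

By interpolation, $z-z_c$ is small in $H^3$ if $\ve$ and $x_1$ are small. By \eqref{lip}, $z_x-\cF_c$ is then small in $H^1$ and bounded in $H^2$, and so it is small in $Z$. We have $\frac d{dx}d(z)=\Phi_z(t_0(z),z)z_x$. After decreasing $x_1$ and $\ve$, Lemma \ref{fold} therefore gives
\begin{equation}\label{dd}
\frac d{dx}d(z(x))\le-\frac S2\qquad\text{for }x<\min(x_1,X^*).
\end{equation}
But $d(z(x))>0$ and $d(z_0)\le C\ve$. For small $\ve$ this forces $X^*\le2C\ve/S<x_1$.

Now \eqref{R} holds on $[0,X^*)$, so \eqref{alt} shows that $\sigma\to1$ along a sequence. By Lemma \ref{energy}, $z(x)\to z_*$ in $H^4$, and a subsequence of the states converges to a critical positive state $(P_*,z_*)$. At this state $\Phi=\Phi_t=0$, so $d(z_*)=0$. By \eqref{branch}, $t(x)\to t_0(z_*)$ and $P(x)\to P_*$ as $x\to X^*$. By \eqref{lip}, $z_x$ converges in $H^2$.

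It follows from \eqref{dd} that $\Phi_zz_x\to-\gamma$ for some $\gamma\ge S/2$, and that $d(z(x))\sim\gamma(X^*-x)$. Moreover $\Phi_t\sim-2\sqrt{ed}$. Differentiating $\Phi(t(x),z(x))=0$ gives
$$(X^*-x)^{1/2}\,t'(x)=-(X^*-x)^{1/2}\,\frac{\Phi_zz_x}{\Phi_t}\to-\frac12\Big(\frac{\gamma}{e(t_0(z_*),z_*)}\Big)^{1/2}.$$
Since $P_x=t'\,\Pi_t+\Pi_zz_x$, we conclude that $(X^*-x)^{1/2}P_x\to-\phi_*$ in $C_0$. Here $\phi_*$ is a positive multiple of the eigenfunction at $(P_*,z_*)$. Finally, $h_x$ is bounded, and
$$u_x=\frac{P_x-h_x}u,\qquad \frac vu=y_x=-\int_0^s\frac{P_x-h_x}{u^3}\,ds' .$$
This proves \eqref{rate}, with $\eta_*=\int_0^s\phi_*u_*^{-3}ds'$ and $c_*=\phi_*(0)/u_*(0)$. \qed

\section*{Appendix: The family of inflow profiles}

We prove Corollary \ref{C}. The constants depend only on $\hat g$ and $\theta$.

\smallskip
(i) As $\kappa\to0$, the functions $u_0-1$, $h_0=(1-\theta)\kappa^2\hat P$ and $m_0=\kappa\hat g'/u_0$ tend to zero in every Schwartz seminorm on $[0,\infty)$. The change of variable $y(s)$ is comparable to $s$ and has uniformly bounded derivatives. So $\|z_0\|_4\to0$, and Theorem \ref{T1} applies.

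\smallskip
(ii) Since $u_0^2=1+2\theta P_0$, Lemma \ref{spec}(i) gives $\sigma\le1/(2\theta)$. We have $u_0\ge1$, so $(u_0-1)^2\le u_0^2-1=2\theta P_0$. Also $u_0\ge\sqrt{P_0}$. Hence
$$u_0P_0-\tfrac12u_0(u_0-1)^2\ge(1-\theta)P_0^{3/2}=(1-\theta)\kappa^3\hat P^{3/2}.$$
For $\kappa\ge1$ we have $u_0\le C\kappa$. After the scaling \eqref{scale}, the initial values therefore satisfy
$$G_0\ge(1-\theta)\kappa\int_0^\infty\hat P^{3/2}dy-2\log\kappa-C,\qquad A_0\le C/\kappa .$$
If $\theta<1$, then $L(0)\ge c\kappa$ for large $\kappa$, and Theorem \ref{T2} gives the claim.

Let $\theta=1$. We keep the rescaled variables and show that, at every supercritical section,
\begin{equation}\label{lowD}
D\ge2^{-10}A^{-2}.\tag{A.1}
\end{equation}
For $r>0$ let $J=\int_0^ru^{-2}dy$. H\"older's inequality gives $J\ge r^3/s(r)^2$. Testing $\sigma<1$ with $\eta=\int_0^{\min(y,r)}u^{-2}dy'$, we get
$$g(2r)^2-g(r)^2\le\frac{4r^2}J\le\frac{4s(r)^2}r .$$
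If $g(r)\le\frac12$, then $s(r)\le2A$, and the right side is at most $16A^2/r$. Put $r_0=256A^2$, and sum over those $r=2^jr_0$, $j\ge0$, for which $g(r)\le\frac12$. This gives $\frac14\le g(r_0)^2+\frac18$. Hence
$$D\ge2\int_0^{r_0}g_y^2\,dy\ge\frac{2g(r_0)^2}{r_0}\ge2^{-10}A^{-2},$$
which is \eqref{lowD}.

Suppose that $X^*>A_0$. By Lemma \ref{ident} and \eqref{lowD},
$$G(A_0)\ge G_0+2^{-10}\int_0^{A_0}\frac{dx}{(A_0+x)^2}=G_0+\frac{2^{-11}}{A_0}.$$
So $L(A_0)\ge c\kappa$ for large $\kappa$, and \eqref{ric} gives $X^*\le A_0+100/(c\kappa)$. Thus $X^*\le C/\kappa$ in all cases. In the original variables this is $X^*\le C\kappa$.

\smallskip
(iii) Here $u_0\equiv1$ and $s=y$. So $\sigma=\kappa^2\hat\sigma$, where $\hat\sigma>0$ is the value of \eqref{sigma} at $(1,\hat g)$. Put $\kappa_c=\hat\sigma^{-1/2}$. The state $(P_0,z_0)$ depends continuously on $\kappa$ in $C_0\times H^4$. At $\kappa=\kappa_c$,
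$$S=-2\kappa_c^2\int_0^\infty\frac{\eta_c\,\hat g\,\hat g''}{y}\,dy>0,$$
because $\eta_c$ and $\hat g$ are positive for $y>0$, while $\hat g''\le0$ and $\hat g''\not\equiv0$. Theorem \ref{T3} applies. \qed

\end{document}
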